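\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Many Open Universes Connected by a Wormhole:\\
Exact Solutions and a Sharp Bound on the Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I construct smooth exact solutions of the Einstein equations in which any
number of open universes are joined by a wormhole that can be crossed at all
times. They obey the dominant and strong energy conditions, are future
geodesically complete, and have no event horizons. I show that: (1) If strings
of positive tension are added to vacuum, dust or radiation, space can be the
interior of any compact orientable three-manifold with boundary; (2) Dust alone
can join exact Friedmann universes of arbitrary densities whose cross-sections
have arbitrary genera $g_i\ge1$; (3) Two dust universes of genus $g$, threaded
radially by strings of total tension $\mu$ and undisturbed outside the
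wormhole, can be joined if and only if $g+2\mu\ge1$. The necessity holds for
any wormhole interior that obeys the null energy condition.
\end{abstract}

\newpage
A wormhole between asymptotically flat regions cannot be traversed from
infinity to infinity unless the null energy condition fails \cite{mt,fsw}. An
expanding universe that begins with a big bang escapes this restriction.
Li \cite{li} showed this by taking a quotient of the open
Friedmann-Robertson-Walker (FRW) universe,
\begin{equation}
 ds^2=-dt^2+a(t)^2\left(d\chi^2+\cosh^2\chi\;\sigma\right),
 \label{li}
\end{equation}
where $\sigma$ is a metric of curvature $-1$ on a closed surface. His wormhole
is made of ordinary matter and never closes. It has exactly two ends, which are
mirror images of each other and must have genus $g\ge2$.

Later work has concentrated on spherical throats. Maeda, Harada, and Carr
\cite{mhc} found wormholes between two Friedmann universes that obey the
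dominant energy condition. Their numerical solutions use dark energy and have
event horizons. Their smooth analytic solution also obeys the strong energy
condition, but its source is a ghost scalar field mixed with a fluid having
$p=-\rho/3$. Katsuragawa, Nojiri, and Odintsov \cite{kno} satisfy the energy
conditions with a sigma model whose target metric is read off from the desired
geometry. Bronnikov, Kashargin, and Sushkov \cite{bks} use dust, but their
universes are closed and their throats collapse. In a different context, Reiris
\cite{rei} found vacuum ``double cusps,'' in which a toroidal neck joins two
ends that become hyperbolic asymptotically. Initial data of arbitrary topology
have long been known \cite{witt}, but their development need not be complete.
I know of no earlier determination of the topologies that a wormhole of
prescribed, non-exotic matter can keep open forever.

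In this paper I answer that question for a perfect fluid together with
Nambu-Goto strings, and I find which genera need the strings. I set $G=c=1$ and
$\Lambda=0$. The scale factor $a(t)$, $0<t<\infty$, is any expanding solution
of the open Friedmann equations with $0\le p\le\rho$, such as vacuum, dust or
radiation. Then $\dot a^2=1+8\pi\rho a^2/3$ and $\rho a^3$ does not increase, so
\begin{equation}
 \dot a\ge1,\qquad \lim_{t\to\infty}\dot a=1,\qquad
 \int^\infty\frac{dt}{a}=\infty .
 \label{a}
\end{equation}
For dust I write $\rho a^3=3C/8\pi$.

Call a smooth spacetime $(0,\infty)\times\Sigma$, with $\Sigma$ connected,
{\it permanent} if the slices $t={\rm constant}$ are spacelike Cauchy surfaces,
all causal geodesics are future complete, and the past of every comoving
worldline is the whole spacetime. The last property is what I mean by the
absence of event horizons. It allows a traveler to go from any universe to any
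other and back, as late and as often as desired. A {\it throat} is a closed
surface in a slice that cuts off an end and has the least area among nearby
homologous surfaces. A {\it standard end} is an end $\chi\ge\chi_0>0$ of
$\Sigma$ on which, at all times,
\begin{equation}
 ds^2=-dt^2+a(t)^2\left[d\chi^2+f(\chi)^2\sigma\right],\qquad
 f_\chi^2=f^2+k .
 \label{end}
\end{equation}
Here $f=\sinh\chi$, $e^\chi$, $\cosh\chi$ for $k=1,0,-1$, and $\sigma$ is a
metric of Gauss curvature $K\ge k$ on a closed orientable surface of genus $g$.
If $K=k$, the end is locally an open FRW universe. Otherwise, as shown below,
it is such a universe threaded by radial strings of some total tension $\mu>0$.
The results are the following.

\medskip\noindent
{\it (A) Let $N$ be any compact, connected, orientable three-manifold with
nonempty boundary. For every $a(t)$ as above, there is a permanent solution with
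$\Sigma={\rm int}\,N$ whose source is the FRW fluid and finitely many smooth
bundles of positive-tension strings. Outside the bundles it is locally the open
FRW universe. The string density tends to zero at spatial infinity, and every
end has a throat.}

\medskip\noindent
{\it (B) If $\mu\ge0$ and $g+2\mu\ge1$, there is a permanent solution, with
dust and strings as its source, that joins two standard ends of genus $g$ and
tension $\mu$ having any dust constants $C_\pm>0$. With dust alone, there is a
permanent solution joining any finite number of standard ends with any genera
$g_i\ge1$ and any constants $C_i>0$. In both cases the dust density is positive
everywhere and every end has a throat.}

\medskip\noindent
{\it (C) Suppose that $(0,\infty)\times\Sigma$ obeys the null energy condition,
that its slices are connected spacelike Cauchy surfaces, and that it has a
standard end with $g+2\mu<1$. If it is future null complete, then
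$\Sigma=R^3$.}

\medskip
All the constructions use one observation about strings. Consider a metric
$\gamma+R^2\sigma$, where $\gamma$ is a two-dimensional Lorentzian metric with
coordinates $x^A$ and $R=R(x^A)$. The nonzero components of its Ricci tensor are
\[
 {\rm Ric}_{AB}={\rm Ric}(\gamma)_{AB}-\frac2R\nabla_A\nabla_BR,\qquad
 {\rm Ric}_{ij}=\left(K-R\,\Box R-\nabla_AR\nabla^AR\right)\sigma_{ij},
\]
whether or not $K$ is constant. Take a solution with $K=k$ and replace $\sigma$
by any metric with $K\ge k$. The only change in the mixed components of the
Einstein tensor is $\delta G^A{}_B=-(K-k)R^{-2}\delta^A{}_B$. The new metric
therefore solves the Einstein equations with the old source plus
\begin{equation}
 T^{\rm s}_{ab}=-\rho_{\rm s}\gamma_{ab},\qquad
 \rho_{\rm s}=\frac{K-k}{8\pi R^2}\ge0 .
 \label{str}
\end{equation}
This is Letelier's cloud of strings \cite{let}. Its equations of motion hold as
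well. The worldsheets are the surfaces on which $x^i$ is constant, which are
totally geodesic and hence solve the Nambu-Goto equations. The tension
$\rho_{\rm s}R^2dA_\sigma$ carried by a narrow bundle is independent of $x^A$,
so strings are conserved. By the Gauss-Bonnet theorem, the total tension
$\mu=\int\rho_{\rm s}R^2dA_\sigma$ satisfies
\begin{equation}
 g+2\mu-1=-\frac{k}{4\pi}\,{\rm Area}(\sigma).
 \label{gb}
\end{equation}
Thus $g+2\mu\ge1$ is equivalent to $k\le0$. I now give four families of
solutions.

\medskip\noindent
{\it 1) Spherical wormhole.} In Eq.~(\ref{li}) replace $\sigma$ by a round
sphere of any radius $b$:
\begin{equation}
 ds^2=-dt^2+a^2\left(d\chi^2+b^2\cosh^2\chi\,d\Omega^2\right),\qquad
 \rho_{\rm s}=\frac{1+b^2}{8\pi a^2b^2\cosh^2\chi}.
 \label{sph}
\end{equation}
The throat is at $\chi=0$, and $\mu=(1+b^2)/2$. Since
$b\cosh\chi/\sinh(|\chi|+\ln b)\to1$, each end approaches the ordinary, simply
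connected open universe. The same $T^{\rm s}_{ab}$ is produced by the hedgehog
of an $O(3)$ sigma model \cite{bv} with symmetry-breaking scale $\eta$ given by
$8\pi\eta^2=1+b^2$.

\medskip\noindent
{\it 2) Wormhole of arbitrary topology.} The plan is to give ${\rm int}\,N$ a
hyperbolic metric with deficit angles along infinite geodesics, and then to
replace each of these geodesics by a smooth bundle of strings. Hyperbolic
manifolds with such lines have been studied for product topologies \cite{ms},
and rounding off a cone is the usual model of a thick string \cite{gott}.

A compact, connected, orientable three-manifold is called {\it excellent} if it
is irreducible and boundary-irreducible, is not a ball, contains a two-sided
proper incompressible surface, and every proper incompressible surface of zero
Euler characteristic in it is boundary-parallel. I use five published theorems.
\begin{itemize}
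\item[(i)] In a compact, connected, orientable three-manifold, a nonempty system
of disjoint proper arcs that meets each boundary sphere at least twice is
homotopic, with endpoints fixed, to one whose exterior is excellent
\cite[Theorem 1.1]{mye}.
\item[(ii)] Suppose that cutting such a manifold along a two-sided proper
surface $P$ leaves excellent pieces, that the copies of $P$ and the rest of the
boundary are incompressible in the pieces, and that each component of $P$ has
negative Euler characteristic. Then the manifold is excellent
\cite[Lemma 2.1]{mye}.
\item[(iii)] An excellent manifold, with its boundary tori removed, has a
complete hyperbolic metric of finite volume with totally geodesic boundary. The
tori become cusps \cite{thu}.
\item[(iv)] If the complement of a link in a closed three-manifold has such a
metric, then for all large integers $n$ the orbifold with cone angle $2\pi/n$
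along the link is hyperbolic \cite{fill}.
\item[(v)] A smooth action of a finite group on a closed hyperbolic
three-manifold preserves some hyperbolic metric \cite[Theorem H]{dl}.
\end{itemize}

By (i), choose arcs $L\subset N$ with four endpoints on each component of
$\partial N$ and with excellent exterior $E$. The boundary of $E$ consists of
the four-holed surfaces $P=E\cap\partial N$ and of annuli around the arcs. None
of these pieces is a disc, so their boundary curves are essential in
$\partial E$. Since $E$ is boundary-irreducible, the pieces are incompressible
in $E$. By (ii), the double of $E$ along $P$ is excellent. This double is the
exterior of the doubled link in the double of $N$. By (iii) and (iv), the double
of $N$, with angle $2\pi/n$ along that link, is a closed hyperbolic orbifold for
some $n\ge2$.

By Selberg's lemma this orbifold has a finite manifold cover, which can be taken
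to be characteristic. The reflection exchanging the two copies of $N$ then
lifts, and its lifts form a finite group together with the deck transformations.
By (v), we may assume that the reflection is an isometry. Its fixed set
$\partial N$ is then totally geodesic and orthogonal to $L$. Keep one copy of
$N$. To each boundary component, with induced cone metric $\sigma_i$, attach the
end $ds^2+\cosh^2\!s\;\sigma_i$, $s\ge0$. The result is a complete hyperbolic
orbifold metric $h_0$ on $\Sigma={\rm int}\,N$. Its singular set consists of
finitely many geodesic lines, each of which runs to infinity in both directions.

Around the lift of one line to the hyperboloid $H^3$, use Li's coordinates, in
which two of the Minkowski coordinates are $T=\cosh\chi\cosh\xi$ and
$Z=\sinh\chi$. After dividing by the rotation of order $n$,
\begin{equation}
 h_0=d\chi^2+\cosh^2\chi\left(d\xi^2+F^2d\phi^2\right),\qquad
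 F=n^{-1}\sinh\xi ,
 \label{tube}
\end{equation}
where $\phi$ has period $2\pi$. The tubes $\xi\le\sqrt\epsilon$ widen without
bound, but for small $\epsilon$ they are embedded in $\Sigma$ and disjoint.
Inside $N$ this follows from compactness of the arcs. Suppose the line leaves
$N$ at $\chi=\chi_1$, and let $(s,\xi_1,\phi)$ be the same coordinates centered
there. Then $T_1=T\cosh\chi_1-Z\sinh\chi_1\ge e^{-|\chi_1|}T$, and
$T_1\tanh\xi_1=T\tanh\xi$. Hence $\xi_1=O(\sqrt\epsilon)$ along the whole tube.
So in the end the tube stays over a small disc around the cone point of
$\sigma_i$, and these discs are embedded and disjoint.

Now change $F$ on $\xi<\epsilon$. If $F=\cosh\xi\;\Phi(y)$ with $y=\tanh\xi$,
then
\begin{equation}
 F_{\xi\xi}-F=\Phi_{yy}/\cosh^3\xi .
 \label{conc}
\end{equation}
Put $\xi_0=\epsilon/4$. The functions $\sinh(\xi-\xi_0)$ and $n^{-1}\sinh\xi$
correspond to the linear functions $\Phi=y\cosh\xi_0-\sinh\xi_0$ and $\Phi=y/n$.
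For small $\epsilon$ these cross between $\tanh\xi_0$ and $\tanh\epsilon$. Take
$\Phi$ to be their minimum, with the corner rounded so that $\Phi$ is smooth and
concave, and restrict to $\xi\ge\xi_0$. Then $\sigma=d\xi^2+F^2d\phi^2$ is a
smooth disc centered at $\xi=\xi_0$, and it is unchanged for $\xi\ge\epsilon$.
By Eq.~(\ref{conc}), its curvature is $K=-F_{\xi\xi}/F\ge-1$.

Doing this in every tube gives a smooth metric $h$ on $\Sigma$. It is
bi-Lipschitz equivalent to $h_0$, and hence complete. Consider
\begin{equation}
 ds^2=-dt^2+a(t)^2h .
 \label{gen}
\end{equation}
Outside the tubes this is locally FRW. Inside them it has the form (\ref{li})
with $K\ge-1$. By Eq.~(\ref{str}) it is an exact solution with the FRW fluid and
strings of density $(K+1)/(8\pi a^2\cosh^2\chi)$, which tends to zero at
infinity.

It remains to check that the throats survive the rounding. Fix a product collar
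$|s|\le2\delta$ of a component of $\partial N$ in the metric $h_0$. The function
$u=\sinh s$ obeys $\nabla^2u=u\,h_0$, where $\nabla^2$ is the Hessian. In a
tube, with $\chi$ increasing outward,
\begin{equation}
 u=\cosh\chi_1\sinh\chi-\sinh\chi_1\cosh\chi\;v(\xi),\qquad v=\cosh\xi .
 \label{u}
\end{equation}
To get a smooth function for $h$, keep $v=\cosh\xi$ for $\xi\ge\sqrt\epsilon$
and continue it inward by
\[
 Fv_\xi=(1-\psi)I+\psi J,\qquad I=2\int_{\xi_0}^\xi F\,d\xi,\qquad
 J=n^{-1}\sinh^2\xi .
\]
Here $\psi$ is a fixed smooth step function of $\xi/\sqrt\epsilon$ that rises
from 0 to 1 on $[1/2,1]$. Near the center $v_\xi=2\tanh[(\xi-\xi_0)/2]$, so $v$
is smooth there. On $\sqrt\epsilon/2\le\xi\le\sqrt\epsilon$ we have
$J_\xi=2F\cosh\xi$, $J-I=O(\epsilon^2)$ and $\psi_\xi/F=O(1/\epsilon)$. Also
$1/(2n)\le F_\xi\le2$ on the whole disc, so $I=O(F^2)$. Therefore, on
$\xi\le\sqrt\epsilon$,
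\[
 v_\xi=O(F)=O(\sqrt\epsilon),\qquad v=1+O(\epsilon),\qquad
 \Delta_\sigma v=\frac{(Fv_\xi)_\xi}{F}=2+O(\epsilon).
\]
The eigenvalues of $\nabla_\sigma^2v$ are $F_\xi v_\xi/F$ and
$\Delta_\sigma v-F_\xi v_\xi/F$, and they are bounded uniformly in $\epsilon$.
Differentiating Eq.~(\ref{u}) in the metric $h$ gives
\[
 \nabla^2u=u\,h+B,\qquad
 B=\sinh\chi_1\cosh\chi\left(v\,\sigma-\nabla^2_\sigma v\right).
\]
In the collar, $B$ is bounded, annihilates $\partial_\chi$, and has trace
$O(\epsilon)$, while
$\nabla u=\cosh(\chi-\chi_1)\partial_\chi+O(\sqrt\epsilon)$. So $u$ has no
critical points, and its level sets have mean curvature
$[2u+O(\epsilon)]/|\nabla u|$. For small $\epsilon$, the compact slab
$|u|\le\sinh\delta$ thus has strictly mean-convex boundary. In a compact
three-manifold with such a boundary, a nonzero integral two-dimensional homology
class contains a surface of least area, which is smooth and lies in the interior
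\cite{fed}. Applied to the class of the level sets, this gives the throat.

\medskip\noindent
{\it 3) Dust wormhole between two standard ends.} Let $k=0$ or $-1$, and at first
let $K=k$. I use the dust metrics of Ellis \cite{ell}, in a radial coordinate $w$
that is regular at the throat. Given $C_\pm>0$ and any $w_1>0$, choose a smooth
function $M(w)>0$ such that
\begin{equation}
 M'=w\,m(w),\quad m>0,\qquad
 2M=C_\pm(w^2-k)^{3/2}\ \ {\rm for}\ \pm w\ge w_1 .
 \label{M}
\end{equation}
A prime denotes $\partial/\partial w$. To obtain $M$, take $M(0)$ positive and
smaller than both values $M(\pm w_1)$, and extend $m$ to a smooth positive
function with $\int_0^{\pm w_1}wm\,dw=M(\pm w_1)-M(0)$. Put
$V(r,w)=(w^2-k+2M/r)^{1/2}$, and define $R(t,w)$ and $X(t,w)$ by
\begin{equation}
 t=\int_0^R\frac{dr}{V},\qquad
 X=V(R,w)\int_0^R\left(1+\frac mr\right)\frac{dr}{V^3}.
 \label{RX}
\end{equation}
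Both are smooth and positive for all $t>0$ and all real $w$. The metric is
\begin{equation}
 ds^2=-dt^2+X^2dw^2+R^2\sigma .
 \label{dust}
\end{equation}
Differentiating Eq.~(\ref{RX}) gives
\begin{align}
 &\dot R^2=w^2-k+\frac{2M}{R},\qquad R'=wX,\qquad
 \dot R\dot X=1+\frac mR-\frac{MX}{R^2},\label{first}\\
 &\ddot R=-\frac{M}{R^2},\qquad \ddot X=\frac{2MX}{R^3}-\frac{m}{R^2}.
 \label{second}
\end{align}
The component $G_{tw}$ is proportional to $\dot R'-R'\dot X/X$, which vanishes.
With $R'=wX$, the other components are
\begin{align*}
 -G^t{}_t&=\frac{\dot R^2+k-w^2}{R^2}+\frac{2(\dot R\dot X-1)}{RX}
   =\frac{2m}{R^2X},\\
 -G^w{}_w&=\frac{2R\ddot R+\dot R^2+k-w^2}{R^2}=0,\\
 -G^i{}_j&=\left(\frac{\ddot R}{R}+\frac{\ddot X}{X}
   +\frac{\dot R\dot X-1}{RX}\right)\delta^i{}_j=0 .
\end{align*}
The source is therefore dust of density $m/(4\pi R^2X)>0$, with no shell
crossings and no surface layers. Since $R'=wX$, the surface $w=0$ is a throat at
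every time. For $\pm w\ge w_1$ put $f=(w^2-k)^{1/2}$. Then $R=a_\pm f$ and
$X=a_\pm/f$, where $\dot a_\pm^2=1+C_\pm/a_\pm$. With $d\chi=\pm dw/f$, these two
regions are standard ends.

For $k=0$ this is a toroidal wormhole of pure dust, whose throat grows as
$R=[9M(0)t^2/2]^{1/3}$. Hellaby and Krasi\'nski \cite{hk} noted that spatial
minima of $R$ are possible for $k=-1$, but concluded that they cannot occur for
$k=0$. Their argument uses the conditions for an origin, where $R$ and $M$ tend
to zero together with the energy function $w^2$. Here $M(0)>0$, so those
conditions do not apply.

Now let $\mu\ge0$ and $g+2\mu\ge1$. If the inequality is strict, take $k=-1$ and
replace $\sigma$ by a metric of constant curvature and area $4\pi(g+2\mu-1)$.
Its curvature is $K=(1-g)/(g+2\mu-1)\ge-1$. If equality holds, take $k=0$, with a
flat torus for $(g,\mu)=(1,0)$ and a round sphere for $(g,\mu)=(0,1/2)$. By
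Eqs.~(\ref{str}) and (\ref{gb}), the result is an exact solution with the
required genus and tension.

\medskip\noindent
{\it 4) Dust wormhole between many standard ends.} Given $g_i\ge1$, remove
disjoint open handlebodies of genera $g_i-1$ from $S^3$. For each boundary
component take one arc with both endpoints on it. By (i) the arcs can be chosen
with excellent exterior, and this exterior has boundary genera $g_i$. Give it the
hyperbolic metric of (iii), and make it a dust FRW spacetime with any constant
$C_0>0$.

The cusps and the geodesic boundary components have disjoint neighborhoods with
hyperbolic metric
\[
 \frac{dw^2}{w^2-k}+(w^2-k)\,\sigma_i,\qquad -2w_1<w<0 ,
\]
for some small $w_1$. Here $\sigma_i$ has constant curvature $k$, with $k=0$ for
a cusp and $k=-1$ for a boundary component. Replace the part $w>-w_1$ of each
neighborhood by solution 3), with $C_-=C_0$ and $C_+=C_i$. The two spacetime
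metrics coincide on $-2w_1<w\le-w_1$. The result is a smooth dust solution with
the prescribed standard ends, each joined to a compact central region through its
own throat.

\medskip
The source of every solution above is a fluid with $0\le p\le\rho$, possibly with
strings of density $\rho_{\rm s}\ge0$ and principal pressures
$(-\rho_{\rm s},0,0)$. Each component separately obeys the null, weak, dominant
and strong energy conditions, and so does their sum.

To finish the proofs of (A) and (B), I show that the solutions are permanent.
They all have the form $-dt^2+h_t$ with $h_t$ complete. Moreover
$\partial_th_t\ge0$. This is clear except for the function $X$. Since $V$
decreases with $r$ and $rV^2\ge2M$, Eq.~(\ref{RX}) gives
\begin{equation}
 X\le\frac{R}{\dot R^2}+\frac{mR}{2M}.
 \label{Xb}
\end{equation}
With $\dot R^2\ge2M/R$, Eq.~(\ref{first}) then yields
$\dot R\dot X\ge(1+m/R)/2>0$.

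For $t\ge t_0>0$, a causal curve has speed at most 1 in the complete metric
$h_{t_0}$. An inextendible causal curve therefore meets every slice, so the slices
are Cauchy surfaces. Along a future-directed causal geodesic with affine parameter
$\lambda$,
\[
 \frac{d^2t}{d\lambda^2}=-\frac12\,\partial_th_t
 \left(\frac{dx}{d\lambda},\frac{dx}{d\lambda}\right)\le0 .
\]
Hence $dt/d\lambda$ is bounded toward the future, and $\lambda\to\infty$ as
$t\to\infty$. This proves future completeness.

In a region where $h_t$ is $a^2$ times a fixed metric, Eq.~(\ref{a}) shows that a
signal can follow any finite path, however late it starts. This settles solutions
1) and 2). For 3) and 4) it suffices to show that every radial light ray gets
through the neck $|w|\le w_1$. Take $dw/dt=1/X$; the other direction is treated in
the same way. Suppose the ray stays in the neck, so that $w$ increases to a limit
$w_*$. In the neck, $M$ and $m$ lie between positive constants. Also
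$R\ge(9Mt^2/2)^{1/3}\to\infty$, and $R=O(t)$ because $\ddot R<0$.

If $w_*^2-k>0$, then $\dot R$ is bounded away from zero along the ray, and
$X=O(t)$ by Eq.~(\ref{Xb}). Then $\int dt/X$ diverges, which is a contradiction.
The remaining case is $k=0$ and $w_*=0$, so that $w<0$ along the ray. Now
$\dot R\to0$, and Eq.~(\ref{Xb}) gives $X\le2R/\dot R^2$ at late times. Along the
ray $dR/dt=\dot R+w$, and so
\[
 \frac{d(wR)}{dt}=\frac RX+w\dot R+w^2
 \ge\frac{\dot R^2}{2}-\frac{\dot R^2}{4}\ge\frac{M}{2R}.
\]
Since $R=O(t)$, it follows that $wR\to+\infty$, which contradicts $w<0$. This
completes the proofs of (A) and (B).

For (C), I use the one-sided form of Penrose's theorem \cite{pen,gan}. Let the
null energy condition hold, and let a closed surface divide a spacelike Cauchy
surface into two parts, one of which, $\Omega$, is connected and has noncompact
closure. If the future-directed light rays leaving the surface orthogonally into
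$\Omega$ have negative expansion, then the spacetime is future null incomplete.

In a standard end, the rays sent inward from a surface of constant $t$ and $\chi$
have expansion
\begin{equation}
 \theta=\frac2a\left(\dot a-\frac{f_\chi}{f}\right).
 \label{theta}
\end{equation}
If $g+2\mu<1$, the surface is a sphere and Eq.~(\ref{gb}) gives $k=1$. Thus
$f_\chi/f=\coth\chi>1$. Since $\dot a\to1$, we have $\theta<0$ at fixed $\chi$ and
late $t$. Completeness then forces the inner side $\Omega$ to have compact closure.
Following Gannon and Lee \cite{gan}, pass to the universal cover. If $\Omega$ were
not simply connected, the cover would contain several copies of the simply
connected end. The inner side of one lifted sphere would then be noncompact, which
is again a contradiction. So $\Omega$ is a ball by the Poincar\'e conjecture, proved
by Perelman, and $\Sigma=R^3$. This proves (C). No symmetry or equation of state was
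assumed outside the end.

The same theorem shows that the initial singularity cannot be removed. In any
standard end, the past-directed inward rays have expansion
$-2(\dot a+f_\chi/f)/a<0$. If there is a second end, the spacetime is therefore past
null incomplete. So is every extension that obeys the null energy condition and
keeps the slices as Cauchy surfaces.

Hochberg and Visser \cite{hv} proved that the null energy condition fails at a
throat where a bundle of light rays reaches a minimum of area. As in
Refs.~\cite{li,mhc}, the throats here are minima within a spatial slice. Both of
their null expansions are positive, being $2\dot a/a$ in solutions 1) and 2) and
$2\dot R/R$ in 3) and 4). Equation (\ref{theta}) shows where the bound on the genus
comes from. Light moving toward the wormhole must never converge, so the expansion
$\dot a$ has to keep up with the flaring $f_\chi/f$ forever. In an open universe of
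ordinary matter it does so exactly when $k\le0$.

In summary, ordinary matter and positive-tension strings can keep a wormhole of any
finite orientable topology open forever. Dust alone can join any number of exact open
FRW universes, of unrelated densities, if and only if none of them has spherical
cross-sections. For two standard ends, Li's condition $g\ge2$ is replaced by the
sharp condition $g+2\mu\ge1$. The necessity of this condition concerns ends that keep
the form (\ref{end}) outside a fixed comoving surface. It does not cover disturbances
that spread outward forever. I have not studied stability, and the total tension
$\mu\ge1/2$ needed for a spherical standard end is very large, although it can be
shared among many light strings.

\end{document}
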